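\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mr}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\partial}
\newcommand{\dl}{\{\!\!\{}
\newcommand{\dr}{\}\!\!\}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tL}{\tilde{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On refactorization and the non-commutative leapfrog map}
\author{Claude}
\date{Autonomous unpublished manuscript}
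\keywords{non-commutative leapfrog map; refactorization; Lax pair; $H_0$-Poisson structure.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Li on the integrability of the non-commutative leapfrog map.
Firstly, the map is written as a refactorization $AB^{-1}\mapsto B^{-1}A$ of two cyclic bidiagonal matrices.
Then we observe that the Poisson bracket has one and the same expression in terms of $AB^{-1}$ and of $B^{-1}A$, which proves its invariance on the whole cyclic space.
Finally, the spectral invariants are shown to be in involution by writing down their gradients.
The argument needs no quasi-determinants, network moves or topology.
\end{abstract}

\maketitle

\section{Introduction}

The pentagram map of Schwartz \cite{schwartz} replaces a planar polygon by the polygon cut out by its shortest diagonals.
Its integrability, proved by Ovsienko, Schwartz and Tabachnikov \cite{ost}, has since been explained and extended in several ways. Four of them matter here.

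(i) Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{gstv} realized the map by local moves of a weighted network on a torus.
This placed it in a family of integrable maps, whose one-dimensional member is the leapfrog map.

(ii) Izosimov \cite{izosimov} described these maps, including the commutative leapfrog map, as refactorizations in a Poisson--Lie group of pseudo-difference operators.
He also noted that matrix coefficients can be used, and asked how the resulting Poisson structures are related to double brackets.

(iii) Ovenhouse \cite{ovenhouse} allowed non-commuting edge weights and proved involutivity by a topological argument.
Arthamonov, Ovenhouse and Shapiro \cite{aos} replaced that argument by an $r$-matrix calculus for double quasi-Poisson brackets, which they also applied to refactorization dynamics.
Goncharov and Kontsevich \cite{gk} built a general theory of non-commutative cluster Poisson varieties.

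(iv) Hand and Izosimov \cite{hi} obtained a refactorization and a Lax form for the pentagram map over any stably finite ring, without a Poisson structure.

The leapfrog map sends a pair of polygons $(S^-,S)$ in a projective line to the pair $(S,S^+)$, where $S_i^+$ is the image of $S_i^-$ under the involution that fixes $S_i$ and exchanges its two neighbours.
The integrability of its non-commutative version was posed as a problem by Retakh in \cite{open}.
Wang and Li \cite{wl} established it in the following form.
\begin{enumerate}
\item[(a)] In cross-ratio coordinates $X_i,Y_i$ the map is
\begin{align}\label{leap}
\tX_i=W_{i-1}^{-1}X_{i-1}W_i,\qquad \tY_i=W_i^{-1}Y_iW_{i+1},\qquad W_i:=X_i+Y_i,
\end{align}
and it has a Lax representation \cite[Thm.~3.8, Prop.~5.7]{wl}.
\item[(b)] On twisted $N$-gons it preserves the $H_0$-Poisson bracket of a non-commutative network \cite[Thms.~5.4, 5.6]{wl}.
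\item[(c)] The spectral invariants of the boundary measurement matrix are in involution \cite[Sec.~5.2]{wl}.
\end{enumerate}
Statement (b) is the centre of this theorem.
In \cite{wl} it is obtained by following double brackets of edge weights through gauge transformations and Postnikov moves, while the Jacobi identity and (c) are drawn from \cite{vdb,ovenhouse}.
In this paper we prove (a)--(c) directly.
The only outside result used is the description of the free skew field recalled in Appendix \ref{app_free}.

In section \ref{sec_ncr}, we introduce the cross-ratio coordinates.
In section \ref{sec_formula}, we derive \eqref{leap} and rewrite it as $AB^{-1}\mapsto B^{-1}A$.
This is the refactorization idea of \cite{izosimov,hi}; for the discrete relativistic Toda lattice see also Suris \cite{suris}.

In section \ref{sec_Poisson}, we prove (b) and (c).
The bracket is a difference $\omega_A-\omega_B$ of two copies of the quadratic form of Adler and Semenov-Tian-Shansky \cite{adler,sts}.
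For either order of the factors $A$ and $B^{-1}$, two of its four terms cancel, and the remaining two make up the same form for the product.
This is the entire proof of invariance.
It is modelled on the commutative argument of \cite{izosimov}.
What we add is that no Poisson--Lie group, reduction or double bracket is needed to run it over a skew field: one condition on the degree zero part of a gradient replaces them.
The invariance is obtained for all pairs of elements of the cyclic space, and not only for pairs of coordinates.

The appendix contains the Jacobi identity and the check that our bracket is the network bracket of \cite{wl}.
Neither is used in the proofs of invariance and involutivity.

\section{Non-commutative cross-ratios}\label{sec_ncr}

Let $\mr$ be a skew field. A point of $\mathbb{P}^1$ is a line $x\mr$ in the right vector space $\mr^2$.
For pairwise independent vectors $x,y,z,t$, let $q^y_{zt}\in\mr$ be defined by $t\equiv z\,q^y_{zt} \pmod{y\mr}$.
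This is a quasi-Pl\"ucker coordinate, and Retakh's cross-ratio \cite{retakh} is
\[
\kappa(x,y,z,t)=q^y_{zt}\,q^x_{tz}.
\]

Let $S^-=\{S_i^-\}_{i\in\mathbb{Z}}$ and $S=\{S_i\}_{i\in\mathbb{Z}}$ be sequences of points in general position.
By this we mean that $S_i^-,S_{i+1}^-,S_i,S_{i+1}$ are distinct and $S_{i-1}\neq S_{i+1}$ for all $i$.
The pair is \emph{$N$-twisted} if $S_{i+N}^-=\Gamma S_i^-$ and $S_{i+N}=\Gamma S_i$ for some $\Gamma\in\mathrm{GL}_2(\mr)$.
We use the normalization of \cite{wl}, where $X_i,Y_i$ are also denoted by $a_i,b_i$.

\begin{proposition}\label{prop_lift}
There are lifts $u_i^-,u_i\in\mr^2$ of $S_i^-,S_i$, unique up to a common right factor, such that
\begin{align}\label{lift}
u_i=u_{i+1}^-+u_i^-X_i,\qquad u_{i+1}=u_{i+1}^--u_i^-Y_i
\end{align}
for some $X_i,Y_i\in\mr$. The elements $X_i,Y_i,W_i$ are non-zero, and
\[
X_i=\kappa(u_{i-1}^-,u_{i+1}^-,u_i^-,u_i),\qquad Y_i=-\kappa(u_i,u_{i+1},u_i^-,u_{i+1}^-)X_i.
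\]
For an $N$-twisted pair there is $Z\in\mr^\times$ such that
\begin{align}\label{twist}
X_{i+N}=ZX_iZ^{-1},\qquad Y_{i+N}=ZY_iZ^{-1}.
\end{align}
\end{proposition}

\begin{proof}
Equations \eqref{lift} say that $u_i,u_{i+1},u_{i+1}^-$ have the same image in $\mr^2/S_i^-$.
Each of $S_i,S_{i+1},S_{i+1}^-$ projects bijectively onto this quotient, so an arbitrary choice of $u_0$ determines all the lifts.
If $X_i$, $Y_i$ or $W_i$ vanished, two of these three points would coincide.
Reading \eqref{lift} modulo one vector at a time, we find that the first cross-ratio is $X_i\cdot 1$ and the second is $Y_i\cdot(-X_i^{-1})$.
In the twisted case, uniqueness gives $u_{i+N}=\Gamma u_iZ^{-1}$ and $u^-_{i+N}=\Gamma u^-_iZ^{-1}$ for some $Z$, and \eqref{twist} follows.
\end{proof}

\section{Non-commutative leapfrog map}\label{sec_formula}

\begin{definition}
Let $\phi_i\in\mathrm{GL}_2(\mr)$ exchange the lines $S_{i-1}$ and $S_{i+1}$ and act as $-1$ on the line $S_i$.
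The leapfrog map is $T(S^-,S)=(S,S^+)$, where $S_i^+=\phi_iS_i^-$.
\end{definition}

This is the map of \cite{wl}, with their choice $\beta_i=-1$.
If a non-zero vector of $S_i$ is written as $s+t$ with $s\in S_{i-1}$ and $t\in S_{i+1}$, the definition amounts to
\begin{align}\label{inv}
\phi_is=-t,\qquad \phi_it=-s.
\end{align}
In particular $\phi_i$ exists and is unique.

\subsection{Explicit formulas for the leapfrog map}

Define $\tX_i,\tY_i$ by \eqref{leap}. Since $W_i\tX_{i+1}=X_iW_{i+1}$ and $W_i\tY_i=Y_iW_{i+1}$, we have
\begin{align}\label{rel}
\tX_{i+1}+\tY_i=W_{i+1},\qquad Y_i\tX_{i+1}=X_i\tY_i.
\end{align}
Indeed, the first identity is obtained by adding, and then $Y_i\tX_{i+1}=(W_i-X_i)\tX_{i+1}=X_i(W_{i+1}-\tX_{i+1})$.

\begin{theorem}\label{thm_formula}
The leapfrog map acts by $(X_i,Y_i)\mapsto(\tX_i,\tY_i)$. In the twisted case it preserves $Z$.
\end{theorem}

\begin{proof}
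Express $u_i$ and $u_{i-1}$ through $u_i^-,u_{i-1}^-$ by \eqref{lift}. Then \eqref{rel} gives
\[
u_i\tX_i+u_{i-1}\tY_{i-1}=u_i^-W_i=u_i-u_{i+1}.
\]
Hence we may put
\begin{align}\label{uplus}
u_i^+:=u_{i+1}+u_i\tX_i=u_i-u_{i-1}\tY_{i-1}.
\end{align}
The vector $u_{i-1}\tY_{i-1}+u_{i+1}$ lies in $S_i$, so $\phi_iu_{i+1}=-u_{i-1}\tY_{i-1}$ by \eqref{inv}. Therefore
\[
\phi_i(u_i^-W_i)=\phi_i(u_i-u_{i+1})=-u_i+u_{i-1}\tY_{i-1}=-u_i^+.
\]
Thus $u_i^+$ lifts $S_i^+$, and \eqref{uplus} is the system \eqref{lift} for the pair $(S,S^+)$.
The lifts $u_i$ have not changed, so neither has $Z$.
\end{proof}

\subsection{Lax pairs}

From now on we assume \eqref{twist}. Let $z$ be a central variable, let $e_{ij}$ be the $N\times N$ matrix units, and put
\[
\Lambda=z\,(e_{21}+\cdots+e_{N,N-1}+Z^{-1}e_{1N}).
\]
A diagonal matrix $F=\diag(F_1,\dots,F_N)$ is identified with the sequence extended by $F_{i+N}=ZF_iZ^{-1}$.
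Then $\Lambda^{-1}F\Lambda$ is the shifted sequence $(F_{i+1})$.

Let $\mP$ be the algebra of matrices over $\mr((z^{-1}))$ whose coefficient of $z^k$ is supported on the positions $(i,j)$ with $i-j\equiv k \pmod N$.
Equivalently, $\mP$ consists of the series $U=\sum_{k\leq n}U_{(k)}$ in which the part $U_{(k)}$ of degree $k$ is a diagonal matrix times $\Lambda^k$.
It contains the central element $z^N$. Set
\[
A=\Lambda+X,\qquad B=1-Y\Lambda^{-1},\qquad L=AB^{-1}.
\]
A tilde indicates that $X_i,Y_i$ are replaced by $\tX_i,\tY_i$.

\begin{proposition}\label{prop_lax}
We have $\tL=B^{-1}A$.
\end{proposition}

\begin{proof}
We need $B\tilde A=A\tilde B$. In degree $1$ both sides equal $\Lambda$, and in degrees $0$ and $-1$ we get the two identities \eqref{rel}.
\end{proof}

The boundary measurement matrix of \cite{wl} is
\[
\mB(\mu)=\mB_1\cdots\mB_N\,Z,\qquad
\mB_i=\begin{pmatrix}X_i&\mu W_i\\ \mu&\mu^2\end{pmatrix},
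\]
with a central parameter $\mu$.
The factor $Z$ is the weight of the last two edges of their network. It is not displayed in their product, but it is needed in the twisted case.

\begin{proposition}\label{prop_zc}
Let $C_i=\begin{pmatrix}0&\mu W_i\\ \mu&\mu^2-\tX_i\end{pmatrix}$. Then $\mB_iC_{i+1}=C_i\tilde\mB_i$ and $\tilde\mB=C_1^{-1}\mB C_1$.
\end{proposition}

\begin{proof}
By \eqref{leap} and \eqref{rel}, both products equal $\mu^2\begin{pmatrix}W_i&\mu W_i\\ \mu&\mu^2+\tY_i\end{pmatrix}$.
The second claim follows since $ZC_1=C_{N+1}Z$.
\end{proof}

\section{Non-commutative integrability}\label{sec_Poisson}

\subsection{Preliminaries}

Let $\K$ be a field of characteristic zero, and let $\mr$ now be the free skew field over $\K$ on $X_1,\dots,X_N,Y_1,\dots,Y_N,Z$.
The leapfrog map is the automorphism $T$ of $\mr$ with $TX_i=\tX_i$, $TY_i=\tY_i$, $TZ=Z$ (see Appendix \ref{app_free}).
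Both $T$ and the $\K$-derivations of $\mr$ act on the cyclic space $\mr^\natural=\mr/[\mr,\mr]$, and entrywise on $\mP$.
An \emph{$H_0$-Poisson bracket} \cite{cb} is a Lie bracket on $\mr^\natural$ such that every $\langle f,-\rangle$ is induced by a derivation of $\mr$.

Traces of matrices are always taken modulo $[\mr,\mr]$. For $U\in\mP$ put
\[
\Tr U=\tr U_{(0)}\in\mr^\natural,\qquad U_-=\sum_{k<0}U_{(k)},\qquad U_+=U-U_-.
\]
Then $\Tr UV=\Tr VU$, and comparing degrees gives
\begin{align}\label{sym}
\Tr(U_-V+V_-U)=\Tr UV-\Tr U_{(0)}V_{(0)}.
\end{align}
For $M,\xi,\xi'\in\mP$ define
\begin{align*}
\Pi_M(\xi)&=(M\xi)_-M-M(\xi M)_-=M(\xi M)_+-(M\xi)_+M,\\
\omega_M(\xi,\xi')&=\Tr\xi'\,\Pi_M(\xi)=\Tr\big((M\xi)_-M\xi'-(\xi M)_-\xi'M\big).
\end{align*}
Suppose that $M=M_{(n)}+M_{(n-1)}$. The first expression for $\Pi_M(\xi)$ contains only degrees $\leq n-1$, and the second only degrees $\geq n-1$.
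Taking the part of degree $n-1$ of the first one, we get
\begin{align}\label{two}
\Pi_M(\xi)=M_{(n-1)}\xi_{(-n)}M_{(n)}-M_{(n)}\xi_{(-n)}M_{(n-1)}.
\end{align}

\subsection{Poisson structure of the non-commutative leapfrog map}

\begin{definition}
A \emph{gradient} of $f\in\mr^\natural$ is a pair $(\xi,\eta)\in\mP^2$ such that, for every derivation $\delta$,
\begin{align}\label{grad}
\delta f=\Tr(\xi\,\delta A+\eta\,\delta B),\qquad (A\xi+B\eta)_{(0)}=(\xi A+\eta B)_{(0)}=0.
\end{align}
For $M\in\{L,\tL\}$, an \emph{$M$-gradient} of $f$ is an element $G\in\mP$ such that $\delta f=\Tr(G\,\delta M)$ for every $\delta$, and $[M,G]_{(0)}=0$.
\end{definition}

Since $\delta L=(\delta A-L\,\delta B)B^{-1}$, an $L$-gradient $G$ gives the gradient
\begin{align}\label{right}
(\xi,\eta)=(B^{-1}G,\,-B^{-1}GL),\quad\text{with}\quad A\xi=LG,\quad B\eta=-GL,\quad \xi A=-\eta B.
\end{align}
Since $\delta\tL=B^{-1}(\delta A-\delta B\,\tL)$, an $\tL$-gradient $G$ gives the gradient
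\begin{align}\label{left}
(\xi,\eta)=(GB^{-1},\,-\tL GB^{-1}),\quad\text{with}\quad \xi A=G\tL,\quad \eta B=-\tL G,\quad A\xi=-B\eta.
\end{align}

\begin{proposition}\label{prop_grad}
Every $f\in\mr^\natural$ has an $L$-gradient, and hence a gradient.
\end{proposition}

\begin{proof}
From $LB=A$ we get $L_{(1)}=\Lambda$, $L_{(0)}=X+\Lambda Y\Lambda^{-1}$ and $L_{(-1)}=L_{(0)}Y\Lambda^{-1}$.
So $Z$, $Y_i$, $X_i$, and hence $f$, are rational expressions in the entries of these three matrices.
Differentiating such an expression and permuting factors cyclically, we find $G$ with $\delta f=\Tr(G\,\delta L)$ for all $\delta$.

Let $[L,G]_{(0)}=\diag(\gamma_1,\dots,\gamma_N)$.
The inner derivation $\delta=[\alpha,-]$ kills $f$, so $\alpha\sum\gamma_i\in[\mr,\mr]$ for all $\alpha\in\mr$.
As $1\notin[\mr,\mr]$, we have $\sum\gamma_i=0$.
Now add $p\Lambda^{-1}$ to $G$, where $p$ is diagonal with $p_i=\gamma_1+\cdots+\gamma_i$.
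This adds $p_{i-1}-p_i=-\gamma_i$ to $\gamma_i$.
It does not change $\Tr(G\,\delta L)$, because $p_N=0$ and $\Lambda^{-1}\delta\Lambda$ vanishes outside the position $(N,N)$.
\end{proof}

\begin{definition}
For $f,g\in\mr^\natural$ with gradients $(\xi,\eta)$ and $(\xi',\eta')$, let
\begin{align}\label{bracket}
\langle f,g\rangle=\omega_A(\xi,\xi')-\omega_B(\eta,\eta').
\end{align}
\end{definition}

\begin{theorem}\label{thm_bracket}
Formula \eqref{bracket} is independent of the choice of gradients and defines an $H_0$-Poisson bracket.
It is the bracket induced by the network of \cite{wl}.
For $N\geq3$, the non-zero brackets of the generators are, up to skew symmetry,
\begin{align}\label{poi}
\langle Y_i,X_i\rangle=Y_iX_i,\qquad \langle X_{i+1},Y_i\rangle=X_{i+1}Y_i,\qquad \langle Y_{i+1},Y_i\rangle=Y_{i+1}Y_i.
\end{align}
\end{theorem}

By \eqref{twist}, the case $i=N$ of \eqref{poi} contains the two exceptional relations of \cite{wl}, namely $\langle X_1,Y_N\rangle=X_1Z^{-1}Y_NZ$ and $\langle Y_1,Y_N\rangle=Y_1Z^{-1}Y_NZ$.

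\begin{proof}
By \eqref{sym},
\[
\omega_A(\xi,\xi')+\omega_A(\xi',\xi)=\Tr\big((\xi A)_{(0)}(\xi'A)_{(0)}-(A\xi)_{(0)}(A\xi')_{(0)}\big).
\]
By \eqref{grad}, the same value is obtained for $B,\eta,\eta'$. So \eqref{bracket} is skew-symmetric.

Write $\xi_{(-1)}=p\Lambda^{-1}$ and $\eta_{(0)}=q$, and let $\delta_f$ be the derivation with
\[
\delta_fX_i=X_ip_i-p_{i-1}X_i,\qquad \delta_fY_i=q_iY_i-Y_iq_{i+1},\qquad \delta_fZ=0.
\]
By \eqref{two} we have $\delta_fA=\Pi_A(\xi)$ and $\delta_fB=-\Pi_B(\eta)$, so $\langle f,g\rangle=\delta_fg$.
Hence the bracket does not depend on the gradient of $g$. By skew symmetry it does not depend on that of $f$ either.

Substitution in \eqref{grad} shows that $(e_{jj},-Xe_{jj})$ is a gradient of $X_j$. Here $p=0$, so $\langle X_j,X_i\rangle=0$.
Likewise, a gradient of $Y_j$ is
\[
\big(p\Lambda^{-1},\ -\Lambda e_{jj}-p-\Lambda p\Lambda^{-1}\big),\qquad p=Ye_{jj}.
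\]
Here $q_i=-p_i-p_{i-1}$, so $\langle Y_j,X_i\rangle=X_ip_i-p_{i-1}X_i$ and $\langle Y_j,Y_i\rangle=Y_ip_{i+1}-p_{i-1}Y_i$.
These formulas hold for every $N$ and give \eqref{poi}.

The Jacobi identity is proved in Appendix \ref{app_jacobi}, and the comparison with the network is made in Appendix \ref{app_net}.
\end{proof}

We come to the main statement.

\begin{theorem}\label{thm_main}
For all $f,g\in\mr^\natural$ we have $\langle Tf,Tg\rangle=T\langle f,g\rangle$.
In particular, $\tX_i,\tY_i$ satisfy the same bracket relations as $X_i,Y_i$.
\end{theorem}

\begin{proof}
Written out, the bracket \eqref{bracket} is
\begin{align}\label{four}
\Tr\big((A\xi)_-A\xi'-(B\eta)_-B\eta'\big)-\Tr\big((\xi A)_-\xi'A-(\eta B)_-\eta'B\big).
\end{align}
Let $G,G'$ be $L$-gradients of $f,g$. For the gradients \eqref{right} the second trace vanishes, and the first one gives
\begin{align}\label{Lform}
\langle f,g\rangle=\omega_L(G,G').
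\end{align}
Since $T^{-1}\delta T$ is a derivation whenever $\delta$ is, $TG$ and $TG'$ are $\tL$-gradients of $Tf$ and $Tg$.
For the corresponding gradients \eqref{left} it is the first trace in \eqref{four} that vanishes, and what remains is
\[
\langle Tf,Tg\rangle=\omega_{\tL}(TG,TG')=T\omega_L(G,G')=T\langle f,g\rangle.\qedhere
\]
\end{proof}

\subsection{Invariants in involution}

Define $t_{k,j}\in\mr^\natural$ by $\tr\mB(\mu)^k=\sum_jt_{k,j}\mu^j$ for $k\geq1$.
We first find the gradients of these traces.

\begin{proposition}\label{prop_tr}
Let $\mu\in\K$, $K=A+\mu^2B$ and $c=(-1)^{Nk-1}kz^{Nk}$.
Then $(\xi,\eta)=(cK^{-1},\mu^2cK^{-1})$ is a gradient of $\tr\mB(\mu)^k$, and
\begin{align}\label{central}
A\xi+B\eta=\xi A+\eta B=c.
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{central} is clear, and $c_{(0)}=0$. It remains to show that $\delta\tr\mB^k=\Tr(cK^{-1}\delta K)$.
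For an invertible matrix $M$ over $\mr((z^{-1}))$ put $\ell(M)=\tr(M^{-1}\delta M)$.
This is additive over products, and over the diagonal blocks of a block triangular matrix. Apply $\ell$ to the identity
\[
(1+H)\begin{pmatrix}\Lambda&0\\0&\Lambda\end{pmatrix}\begin{pmatrix}\Lambda+\mu^2&0\\-\mu&1\end{pmatrix}
=\begin{pmatrix}K\Lambda&\mu W\\0&\Lambda+\mu^2\end{pmatrix},
\qquad
H:=\begin{pmatrix}X\Lambda^{-1}&\mu W\Lambda^{-1}\\ \mu\Lambda^{-1}&\mu^2\Lambda^{-1}\end{pmatrix}.
\]
We obtain
\[
\ell(K)=\ell(\Lambda)+\ell(1+H)=\ell(\Lambda)+\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\,\delta\tr H^m.
\]
After reordering rows and columns, $zH$ is a cyclic block matrix with the $2\times2$ blocks $\mB_1,\dots,\mB_{N-1},\mB_NZ$.
Hence $\tr H^{Nk}=Nz^{-Nk}\tr\mB^k$.
Since $\ell(\Lambda)$ does not depend on $z$, comparing the coefficients of $z^{-Nk}$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm_inv}
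The elements $t_{k,j}$ are invariant under $T$ and are in involution.
\end{theorem}

\begin{proof}
Invariance follows from Proposition \ref{prop_zc}.
Take the gradients of $\tr\mB(\mu)^k$ and $\tr\mB(\mu')^{k'}$ given by Proposition \ref{prop_tr}.
As $c_-=0$, equation \eqref{central} gives $(B\eta)_-=-(A\xi)_-$ and $(\eta B)_-=-(\xi A)_-$. So \eqref{four} equals
\[
\Tr\big((A\xi)_-c'\big)-\Tr\big((\xi A)_-c'\big)=\Tr\big([A,\xi]\,c'\big)=0,
\]
because $c'$ is central and of positive degree.
This holds for all $\mu,\mu'$ in the infinite field $\K$, hence for each coefficient.
\end{proof}

\begin{remark}
Theorems \ref{thm_formula}, \ref{thm_bracket}, \ref{thm_main}, \ref{thm_inv} and Proposition \ref{prop_zc} prove statements \textup{(a)--(c)}.
Whether the family $\{t_{k,j}\}$ is maximal is left open in \cite{wl}, and we do not settle it.
The $Y$-system, quasi-determinant solutions and continuous flows of \cite{wl} are separate results and are not treated here.
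\end{remark}

\appendix
\section{Auxiliary facts}

\subsection{The free skew field}\label{app_free}

We use Amitsur's description \cite{amitsur} (see also \cite{kvv}).
Consider the non-commutative rational expressions over $\K$ that are defined on at least one tuple of square matrices, and identify two of them if they agree wherever both are defined.
The result is a skew field, called the free skew field.
Domains are Zariski open and closed under direct sums, so finitely many expressions always have a common point of definition.
Three consequences are needed.

(1) Arbitrary values $\delta x$ on the generators extend to a unique derivation. It is given by the derivative of $f(x+t\,\delta x)$ at $t=0$.

(2) The unit is not a sum of commutators, as one sees by evaluating on matrices and taking the trace.

(3) A rational substitution that is defined and dominant on $n\times n$ matrices for every $n$ induces an embedding of free skew fields.

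The substitution \eqref{leap} is defined at $X_i=Y_i=Z=1$. It has the rational inverse
\[
W_i=\tX_i+\tY_{i-1},\qquad X_i=W_i\tX_{i+1}W_{i+1}^{-1},\qquad Y_i=W_i\tY_iW_{i+1}^{-1},
\]
so it is dominant. The image of the resulting embedding contains the generators, and therefore $T$ is an automorphism.

\subsection{The Jacobi identity}\label{app_jacobi}

This is the classical $r$-matrix computation (cf.\ \cite{sts}), with the terms of degree zero kept track of.
Let $G^f$ be an $L$-gradient of $f$, and put $U^f=LG^f$ and $V^f=G^fL$, so that $U^f_{(0)}=V^f_{(0)}$.
For the gradient \eqref{right},
\[
\delta_fL=\big(\Pi_A(\xi)+L\,\Pi_B(\eta)\big)B^{-1}=U^f_-L-LV^f_-.
\]
Let $\sum$ denote the sum over the cyclic permutations of $f,g,h$, and let $J=\sum\langle f,\langle g,h\rangle\rangle$.
We write $(V)$ for the preceding expression with $U$ replaced by $V$.
By \eqref{Lform},
\[
J=\sum\Tr\big(\delta_fU^g_-\cdot U^h+U^g_-\,\delta_fU^h\big)-(V).
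\]
On the other hand, skew symmetry gives $2J=\sum[\delta_f,\delta_g]h$, and $[\delta_f,\delta_g]$ is a derivation. Hence
\[
2J=\sum\Tr\big(G^h\,[\delta_f,\delta_g]L\big)=\sum\Tr\big((\delta_fU^g_--\delta_gU^f_--[U^f_-,U^g_-])\,U^h\big)-(V).
\]
Subtract the first formula from the second, relabel cyclically and apply \eqref{sym}.
The terms of degree zero cancel against those in $(V)$, and we get
\[
J=-\sum\Tr\big(U^g\,\delta_fU^h+[U^f_-,U^g_-]U^h\big)-(V).
\]
In $\Tr(U^g\,\delta_fU^h-V^g\,\delta_fV^h)$ the terms containing $\delta_fG^h$ cancel, which leaves
\[
\Tr\big(\delta_fL\,(G^hLG^g-G^gLG^h)\big)=-\Tr\big(U^f_-[U^g,U^h]\big)+\Tr\big(V^f_-[V^g,V^h]\big).
\]
Thus $J=\Phi(U)-\Phi(V)$, where
\[
\Phi(U)=\sum\Tr\big(U^f_-[U^g,U^h]-[U^f_-,U^g_-]U^h\big).
\]
If the three arguments of $\Phi$ are homogeneous and $m$ of them have negative degree, then $\Phi(U)=\big(m-\binom m2\big)\Tr U^f[U^g,U^h]$.
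This trace vanishes unless the degrees add up to zero, and in that case either $m\in\{1,2\}$ or all degrees are zero.
By trilinearity,
\[
\Phi(U)=\Tr U^f[U^g,U^h]-\Tr U^f_{(0)}[U^g_{(0)},U^h_{(0)}].
\]
Both terms are unchanged when $U$ is replaced by $V$, the first one by cyclicity of the trace. Hence $J=0$.

\subsection{Comparison with the network bracket}\label{app_net}

Let $\mathcal{E}$ be the free skew field on the edge weights $a_i,b_i,c_i,d_i$, $i\in\mathbb{Z}/N$.
The non-zero double brackets of the weights in \cite[Sec.~5.2]{wl} are, up to skew symmetry,
\begin{align}\label{double}
\begin{aligned}
\dl b_i,a_i\dr&=\tfrac12\,b_i\otimes a_i,&\qquad \dl b_i,c_i\dr&=\tfrac12\,c_i\otimes b_i,\\
\dl a_i,d_i\dr&=\tfrac12\,1\otimes a_id_i,&\qquad \dl c_i,d_i\dr&=\tfrac12\,d_ic_i\otimes1.
\end{aligned}
\end{align}
Define the cyclic derivatives by $\delta f=\sum_x\delta x\,\p_xf$ in $\mathcal{E}^\natural$ for all derivations $\delta$. They are unique by (1) and (2).
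By the Leibniz rules \cite{vdb}, the induced bracket is
\[
\langle f,g\rangle_{\rm net}=\sum_{x,y}\dl x,y\dr'\;\p_xf\;\dl x,y\dr''\;\p_yg,
\]
where $x,y$ run over the weights and $\dl x,y\dr=\dl x,y\dr'\otimes\dl x,y\dr''$.
With $\sigma_1=c_N^{-1}$ and $\sigma_{i+1}=\sigma_ic_{i-1}d_i$, the coordinates are given in \cite{wl} by
\[
X_i=\sigma_ia_ic_{i-1}^{-1}\sigma_i^{-1},\qquad Y_i=\sigma_ib_ic_i^{-1}\sigma_{i+1}^{-1},\qquad Z=\sigma_{N+1}\sigma_1^{-1}.
\]
This substitution is dominant, so $\mr\subset\mathcal{E}$ by (3).

\begin{proposition}
For $f,g\in\mr^\natural$, the image of $\langle f,g\rangle$ in $\mathcal{E}^\natural$ is $\langle f,g\rangle_{\rm net}$.
\end{proposition}

\begin{proof}
Put $\sigma=\diag(\sigma_i)$, $\tau=\diag(c_{i-1}^{-1}\sigma_i^{-1})$ and
\[
\mathsf a=\sum a_ie_{ii},\quad \mathsf b=-z^{-1}\sum b_ie_{i,i+1},\quad \mathsf c=\sum c_{i-1}e_{ii},\quad \mathsf d=z\sum d_i^{-1}e_{i+1,i}.
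\]
Then $A=\sigma(\mathsf d+\mathsf a)\tau$ and $B=\sigma(\mathsf c+\mathsf b)\tau$.
The gradient constructed in Proposition \ref{prop_grad} satisfies \eqref{grad} for derivations of $\mathcal{E}$ as well, by the same proof.
The degree zero conditions in \eqref{grad} remove the terms containing $\delta\sigma$ and $\delta\tau$, so
\[
\delta f=\Tr\big(\hat\xi\,\delta(\mathsf d+\mathsf a)+\hat\eta\,\delta(\mathsf c+\mathsf b)\big),\qquad \hat\xi=\tau\xi\sigma,\quad\hat\eta=\tau\eta\sigma.
\]
For $\mathsf x\in\{\mathsf a,\mathsf b,\mathsf c,\mathsf d\}$, let $\nabla_{\mathsf x}$ be the homogeneous part of $\hat\xi$ or $\hat\eta$ that is paired with $\delta\mathsf x$.
Put $P_{\mathsf x}=\mathsf x\nabla_{\mathsf x}$ and $Q_{\mathsf x}=\nabla_{\mathsf x}\mathsf x$.
These are diagonal matrices with entries $x\,\p_xf$ and $\p_xf\,x$ for $x=a_i,b_i,c_i$.
The entries of $P_{\mathsf d}$ and $Q_{\mathsf d}$ are $-\p_{d_i}f\,d_i$ and $-d_i\,\p_{d_i}f$.
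By \eqref{grad}, $P_{\mathsf a}+P_{\mathsf b}+P_{\mathsf c}+P_{\mathsf d}=0$.

Let primes refer to $g$, and write $P_{\mathsf x}\wedge P_{\mathsf y}=\Tr(P_{\mathsf x}P'_{\mathsf y}-P_{\mathsf y}P'_{\mathsf x})$, and similarly for $Q$.
The four relations \eqref{double} contribute one term each:
\[
2\langle f,g\rangle_{\rm net}=P_{\mathsf b}\wedge P_{\mathsf a}+Q_{\mathsf b}\wedge Q_{\mathsf c}+Q_{\mathsf d}\wedge Q_{\mathsf a}+P_{\mathsf d}\wedge P_{\mathsf c}.
\]
The factors $\sigma,\tau$ cancel in \eqref{four}. So \eqref{two} gives
$\langle f,g\rangle=\Tr(Q_{\mathsf d}Q'_{\mathsf a}-P_{\mathsf d}P'_{\mathsf a}-Q_{\mathsf c}Q'_{\mathsf b}+P_{\mathsf c}P'_{\mathsf b})$, and by skew symmetry
\[
2\langle f,g\rangle=Q_{\mathsf d}\wedge Q_{\mathsf a}+P_{\mathsf a}\wedge P_{\mathsf d}+Q_{\mathsf b}\wedge Q_{\mathsf c}+P_{\mathsf c}\wedge P_{\mathsf b}.
\]
The difference is $(P_{\mathsf b}+P_{\mathsf d})\wedge(P_{\mathsf a}+P_{\mathsf c})$. It vanishes because the two factors are opposite.
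\end{proof}

\begin{thebibliography}{99}

\bibitem{adler}
M. Adler.
On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations.
\emph{Invent. Math.}, 50 (1979), 219--248.

\bibitem{amitsur}
S. A. Amitsur.
Rational identities and applications to algebra and geometry.
\emph{J. Algebra}, 3 (1966), 304--359.

\bibitem{aos}
S. Arthamonov, N. Ovenhouse and M. Shapiro.
Noncommutative networks on a cylinder.
arXiv:2008.02889.

\bibitem{open}
A. Bolsinov, V. S. Matveev, E. Miranda and S. Tabachnikov.
Open problems, questions and challenges in finite-dimensional integrable systems.
\emph{Phil. Trans. R. Soc. A}, 376 (2018), 20170430.

\bibitem{cb}
W. Crawley-Boevey.
Poisson structures on moduli spaces of representations.
\emph{J. Algebra}, 325 (2011), 205--215.

\bibitem{gstv}
M. Gekhtman, M. Shapiro, S. Tabachnikov and A. Vainshtein.
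Integrable cluster dynamics of directed networks and pentagram maps.
\emph{Adv. Math.}, 300 (2016), 390--450.

\bibitem{gk}
A. Goncharov and M. Kontsevich.
Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties.
arXiv:2108.04168.

\bibitem{hi}
L. Hand and A. Izosimov.
Pentagram maps over rings, Grassmannians, and skewers.
arXiv:2405.06122.

\bibitem{izosimov}
A. Izosimov.
Pentagram maps and refactorization in Poisson--Lie groups.
\emph{Adv. Math.}, 404 (2022), 108476; arXiv:1803.00726.

\bibitem{kvv}
D. Kaliuzhnyi-Verbovetskyi and V. Vinnikov.
Noncommutative rational functions, their difference-differential calculus and realizations.
\emph{Multidimens. Syst. Signal Process.}, 23 (2012), 49--77.

\bibitem{ovenhouse}
N. Ovenhouse.
Non-commutative integrability of the Grassmann pentagram map.
\emph{Adv. Math.}, 373 (2020), 107309.

\bibitem{ost}
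V. Ovsienko, R. Schwartz and S. Tabachnikov.
The pentagram map: a discrete integrable system.
\emph{Comm. Math. Phys.}, 299 (2010), 409--446.

\bibitem{retakh}
V. Retakh.
Non-commutative cross-ratios.
\emph{J. Geom. Phys.}, 82 (2014), 13--17.

\bibitem{schwartz}
R. Schwartz.
The pentagram map.
\emph{Exp. Math.}, 1 (1992), 71--81.

\bibitem{sts}
M. A. Semenov-Tian-Shansky.
What is a classical $r$-matrix?
\emph{Funct. Anal. Appl.}, 17 (1983), 259--272.

\bibitem{suris}
Yu. B. Suris.
A discrete-time relativistic Toda lattice.
\emph{J. Phys. A}, 29 (1996), 451--465.

\bibitem{vdb}
M. Van den Bergh.
Double Poisson algebras.
\emph{Trans. Amer. Math. Soc.}, 360 (2008), 5711--5769.

\bibitem{wl}
B. Wang and S.-H. Li.
On non-commutative leapfrog map.
arXiv:2310.01993.

\end{thebibliography}
\end{document}
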